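\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfl}{\mathbf{l}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Generating operators: domain and image]
{Generating operators for Rankin--Cohen brackets: complex weights, domain and image}
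\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the generating operator of the Rankin--Cohen brackets for all complex weights, and we find its exact star-shaped domain of holomorphy over every open subset of $\C$. We then construct the generating operator on every irreducible bounded symmetric domain $\cD$. It is an isomorphism from $\cO(\cD\times\cD)$ onto the space of holomorphic functions on an explicit convex domain in the tangent bundle of $\cD$ if and only if the sum of the weights avoids an explicit discrete set. Among bounded plane domains, only discs admit such an isomorphism.
\end{abstract}

\medskip
\noindent\textit{2020 MSC}: Primary 22E45, 32M15; Secondary 11F11, 32A27, 33C05, 47B38.

\section{Introduction}

A generating function replaces a sequence by one analytic object. It is most useful when one has a formula for it, knows where it is holomorphic, and can tell which functions arise in this way. We treat these three questions for a sequence of differential operators, the Rankin--Cohen brackets $R_\ell$ of weights $(\lambda_1,\lambda_2)$ \cite{Co,Ra}.

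Let $D\subset\C$ be open and $f\in\cO(D\times D)$. Kobayashi and Pevzner \cite{KP23} introduced the \emph{generating operator}
\begin{equation}\label{eq:T}
Tf(z,t):=\sum_{\ell=0}^\infty\frac{t^\ell}{\ell!}R_\ell f(z).
\end{equation}
For $\lambda_1=\lambda_2=1$ they proved that $Tf$ is the double contour integral of $f/Q$, where
\begin{equation}\label{eq:Q}
Q:=(\zeta_1-z)(\zeta_2-z)+t(\zeta_1-\zeta_2).
\end{equation}
They also proved that $Tf$ is holomorphic on
\[
U_D:=\{(z,t)\in D\times\C: 2|t|<\operatorname{dist}(z,\partial D)\},
\]
and that $T$ is injective when $D$ is connected. In \cite{KP24} they extended these results to positive integer weights, allowing other normalizing constants than $1/\ell!$. The domain there is again $U_D$, and the kernels contain powers of $\zeta_1-\zeta_2$ and $\zeta_j-z$ which are single-valued only for integer weights. See \cite{K23} for applications and \cite{KP26} for a survey.

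In the opposite direction, the holographic operators of \cite{KP20} invert one bracket at a time, and their sum reconstructs $f$ when $f$ lies in a tensor product of weighted Bergman spaces. On bounded symmetric domains, the brackets were constructed by Peng and Zhang \cite{PZ}. Nakahama computed their norms \cite{N23} and constructed the corresponding holographic operators \cite{N19,N26}. To our knowledge, no generating operator has been studied in that setting, and the image of $\cO(D\times D)$ under $T$ has not been determined even for the disc.

We obtain the following results.

\smallskip
$\bullet$\enspace For all $(\lambda_1,\lambda_2)\in\C^2$, the operator \eqref{eq:T} has a kernel $N/Q$ with an explicit numerator $N$.

$\bullet$\enspace For every $D$ and all weights, $Tf$ extends to an explicit domain $\Omega_D\supset U_D$, and $\Omega_D$ cannot be enlarged along any ray in $t$. For the upper half plane it is $\{|t|<\im z\}$, twice as wide as $U_D$.

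$\bullet$\enspace If $D$ is a disc or a half plane, then $T\colon\cO(D\times D)\to\cO(\Omega_D)$ is bijective exactly when $\lambda_1+\lambda_2\notin\{0,-1,-2,\dots\}$. This is the simplest case of a theorem for all irreducible bounded symmetric domains and all complex weights.

$\bullet$\enspace Bijectivity fails for all other bounded connected $D$, and for all other convex $D\ne\C$.
\smallskip

The third result describes all sequences of brackets of holomorphic functions by a growth condition alone. It uses neither a unitary structure nor an assumption on the boundary behaviour of $f$.

Section \ref{sec:T} contains the closed formula (Theorem \ref{thm:formula}) and the domain of holomorphy (Theorem \ref{thm:domain}). Section \ref{sec:BSD} defines $T$ on bounded symmetric domains (Theorem \ref{thm:BSD}), and Section \ref{sec:inverse} proves the isomorphism theorem (Theorem \ref{thm:iso}). Section \ref{sec:round} returns to plane domains (Theorem \ref{thm:round}). The published results that we quote are stated in the Appendix.

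\medskip
\noindent Notation.\enspace $\N=\{0,1,2,\dots\}$, $(x)_k=x(x+1)\cdots(x+k-1)$, and $\nu=\lambda_1+\lambda_2$. We write $\Delta$ for the unit disc and $\Pi$ for the upper half plane. Spaces of holomorphic functions carry the topology of locally uniform convergence.

\section{The integral operator $T$ for complex weights}\label{sec:T}

Let $D\subset\C$ be open and $\lambda=(\lambda_1,\lambda_2)\in\C^2$. The Rankin--Cohen brackets are
\[
R_\ell f(z):=\sum_{i+j=\ell}(-1)^j\frac{(\lambda_1+i)_j(\lambda_2+j)_i}{i!\,j!}\,
\frac{\partial^\ell f}{\partial\zeta_1^i\partial\zeta_2^j}(z,z).
\]
We set
\[
X:=\frac{t}{\zeta_1-z},\qquad Y:=\frac{-t}{\zeta_2-z},
\]
so that $Q=(\zeta_1-z)(\zeta_2-z)(1-X-Y)$. For $|X|+|Y|<1$ we define, with principal branches,
\begin{multline}\label{eq:N}
N(X,Y):=(1-X)^{1-\lambda_2}\\
+(\lambda_1-1)Y\int_0^1(1-vY)^{-\lambda_1}
\Bigl(1-\frac{(1-v)X}{1-v(X+Y)}\Bigr)^{1-\lambda_2}dv.
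\end{multline}
This function is holomorphic, because the fraction has modulus at most $|X|$.

\begin{theorem}[closed formula]\label{thm:formula}
Let $\lambda\in\C^2$ and $f\in\cO(D\times D)$. Let $C$ be a circle with centre $z$ and radius $R<\operatorname{dist}(z,\partial D)$. For $2|t|<R$ the series \eqref{eq:T} converges, and
\[
Tf(z,t)=\frac1{(2\pi\sqrt{-1})^2}\oint_C\oint_C\frac{N(X,Y)}{Q}f(\zeta_1,\zeta_2)\,d\zeta_1d\zeta_2 .
\]
\end{theorem}

For $\lambda=(1,1)$ one has $N\equiv1$, which gives \cite[Thm.~2.3]{KP23}.

To describe the domain of holomorphy, we put $E:=\PP\setminus D$, a compact set containing $\infty$. Let $u_a(z):=(a-z)^{-1}$ and $u_\infty:=0$. We define
\begin{equation}\label{eq:OmegaD}
\Omega_D:=\{(z,t)\in D\times\C: t(u_a(z)-u_b(z))\notin[1,\infty)\text{ for all }a,b\in E\}.
\end{equation}
This set is star-shaped in $t$ and contains $U_D$.

\begin{theorem}[domain of holomorphy]\label{thm:domain}
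Let $\lambda\in\C^2$.

\noindent{\rm(1)} The set $\Omega_D$ is open, and analytic continuation gives a continuous operator $T\colon\cO(D\times D)\to\cO(\Omega_D)$.

\noindent{\rm(2)} Suppose that $(z,st_0)\in\Omega_D$ for $0\le s<1$ and that $(z,t_0)\notin\Omega_D$. Then there is $f\in\cO(D\times D)$ such that $Tf(z,\cdot)$ cannot be continued to $t_0$ along the segment $[0,t_0]$.
\end{theorem}

\begin{example}\label{ex:Omega}
If $D=\Pi$ or $D=\Delta$, then $\{u_a(z):a\in E\}$ is a closed disc of diameter $1/\im z$ or $2/(1-|z|^2)$, respectively. Hence
\[
\Omega_\Pi=\{|t|<\im z\},\qquad \Omega_\Delta=\{2|t|+|z|^2<1\}.
\]
Also $\Omega_\C=\C^2$.
\end{example}

Both theorems come from the power series
\[
\Phi(X,Y):=\sum_{i,j\ge0}c_{ij}X^iY^j,\qquad
c_{ij}:=\frac{(\lambda_1+i)_j(\lambda_2+j)_i}{(i+j)!}.
\]
We write $\vartheta=X\partial_X+Y\partial_Y$.

\begin{lemma}\label{lem:Phi}
One has $(1-X-Y)\Phi=N$ and
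\begin{multline}\label{eq:ODE}
\bigl(\vartheta(\vartheta+\nu-2)-(X+Y)(\vartheta+\lambda_1)(\vartheta+\lambda_2)\bigr)\Phi\\
=\lambda_2(\lambda_2-1)X(1-X)^{-\lambda_2-1}+\lambda_1(\lambda_1-1)Y(1-Y)^{-\lambda_1-1}.
\end{multline}
\end{lemma}

\begin{proof}
We have $\Phi(X,0)=(1-X)^{-\lambda_2}$ and $\Phi(0,Y)=(1-Y)^{-\lambda_1}$, from which both identities follow on the two axes. It remains to compare the coefficients of $X^iY^j$ for $i,j\ge1$. Put $\ell=i+j$ and $A=(\lambda_1+i)_{j-1}(\lambda_2+j)_{i-1}/\ell!$. Then
\[
c_{ij}=A(\lambda_1+\ell-1)(\lambda_2+\ell-1),\qquad
c_{i-1,j}+c_{i,j-1}=A\,\ell(\nu+\ell-2).
\]
This proves \eqref{eq:ODE}. It also shows that the coefficient of $X^iY^j$ in $(1-X-Y)\Phi$ is $(\lambda_1-1)(\lambda_2-1)A$.

Put $x=X/(1-vY)$. The last factor in \eqref{eq:N} then equals
\[
\Bigl(\frac{1-x}{1-vx}\Bigr)^{1-\lambda_2}=:\sum_{i\ge0}r_i(v)x^i .
\]
So the coefficient of $X^iY^j$ in $N$ is
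\[
(\lambda_1-1)\frac{(\lambda_1+i)_{j-1}}{(j-1)!}\int_0^1v^{j-1}r_i(v)\,dv .
\]
Euler's integral and Euler's transformation of ${}_2F_1$ give
\begin{align*}
\sum_{i\ge0}x^i\int_0^1v^{j-1}r_i(v)\,dv
&=\frac{(1-x)^{1-\lambda_2}}j\,{}_2F_1(1-\lambda_2,j;j+1;x)\\
&=\frac{1-x}j\,{}_2F_1(\lambda_2+j,1;j+1;x).
\end{align*}
For $i\ge1$, the coefficient of $x^i$ here is $(\lambda_2-1)(\lambda_2+j)_{i-1}(j-1)!/\ell!$. Thus the coefficient in $N$ is also $(\lambda_1-1)(\lambda_2-1)A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:Phi}, the series $\Phi$ converges for $|X|+|Y|<1$, and the integral in the theorem equals
\begin{equation}\label{eq:Phiint}
\frac1{(2\pi\sqrt{-1})^2}\oint_C\oint_C\frac{\Phi(X,Y)f(\zeta_1,\zeta_2)}{(\zeta_1-z)(\zeta_2-z)}\,d\zeta_1d\zeta_2 .
\end{equation}
By Cauchy's formula, the term $c_{ij}X^iY^j$ contributes
\[
\frac{(-1)^jc_{ij}\,t^{i+j}}{i!\,j!}\,\frac{\partial^{i+j}f}{\partial\zeta_1^i\partial\zeta_2^j}(z,z).
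\]
The terms with $i+j=\ell$ add up to $t^\ell R_\ell f(z)/\ell!$.
\end{proof}

\begin{lemma}\label{lem:W}
{\rm(1)} $\Phi$ extends holomorphically to the star-shaped domain
\[
W:=\{(X,Y)\in\C^2: X,\ Y,\ X+Y\notin[1,\infty)\}.
\]
{\rm(2)} If $X+Y=1$ and $X,Y\notin[1,\infty)$, then
\[
\lim_{s\uparrow1}(1-s)\Phi(sX,sY)=X^{1-\lambda_1}Y^{1-\lambda_2}\neq0 .
\]
\end{lemma}

\begin{proof}
(1) By \eqref{eq:ODE}, the germ $s\mapsto\Phi(sX,sY)$ solves a linear differential equation of second order with leading coefficient $s^2(1-s(X+Y))$. For $(X,Y)\in W$, this equation has no singular point on $(0,1]$, and its right-hand side is holomorphic near $[0,1]$. The solution therefore continues to $s=1$ and depends holomorphically on $(X,Y)$. Its value at $s=1$ is the required extension.

(2) At the point $(sX,sY)$, the three bases in \eqref{eq:N} are $1-sX$, $1-vsY$ and $1-\kappa X$, where $\kappa=s(1-v)/(1-vs)\in[0,1]$. They stay in a compact subset of $\C\setminus(-\infty,0]$. Hence $(1-s)\Phi(sX,sY)$ is given by \eqref{eq:N} for all $0\le s<1$. If $v<1$, then $\kappa\to1$ as $s\uparrow1$. By dominated convergence the limit is
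\[
Y^{1-\lambda_2}\Bigl(1+(\lambda_1-1)Y\int_0^1(1-vY)^{-\lambda_1}dv\Bigr)=Y^{1-\lambda_2}X^{1-\lambda_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
(1) Let $(z_0,t_0)\in\Omega_D$. Since $\infty\in E$, we have $(t_0u_a(z_0),-t_0u_b(z_0))\in W$ for all $a,b\in E$. By compactness, there are an open neighbourhood $U$ of $E$ in $\PP$ and a polydisc $O$ around $(z_0,t_0)$ such that
\[
z\notin\overline U,\qquad (tu_a(z),-tu_b(z))\in W\qquad\text{for }(z,t)\in O,\ a,b\in U .
\]
In particular $O\subset\Omega_D$.

Choose a cycle $C$ in $D\cap U$ with winding number $1$ about the compact set $\PP\setminus U$ and $0$ about $\C\setminus D$. With this cycle, \eqref{eq:Phiint} is holomorphic near $\{(z,st):(z,t)\in O,\ 0\le s\le1\}$. For small $t$ it equals $Tf$, by Cauchy's formula. It is therefore the continuation of $Tf$ along rays in $t$, and so does not depend on our choices. Continuity in $f$ is clear from the integral.

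(2) Write $u_a=u_a(z)$. By hypothesis, $t_0(u_a-u_b)\notin(1,\infty)$ for all $a,b\in E$, and $t_0(u_a-u_b)=1$ for some pair $(a,b)$, which we fix.

Suppose that $a$ and $b$ are finite. The numbers $X=t_0u_a$ and $Y=-t_0u_b$ are non-zero and have sum $1$, so neither equals $1$. The pairs $(a,\infty)$ and $(\infty,b)$ show that neither lies in $(1,\infty)$. For $f=(a-\zeta_1)^{-1}(b-\zeta_2)^{-1}$ we have
\[
Tf(z,st_0)=u_au_b\,\Phi(sX,sY),
\]
which is unbounded as $s\uparrow1$ by Lemma \ref{lem:W}\,(2).

Suppose that $b=\infty$, so that $t_0u_a=1$. Choose $j\in\N$ with $\re\lambda_2+j>0$, and put $f=(\zeta_2-z)^j/(a-\zeta_1)$. Then
\[
Tf(z,t)=(-t)^ju_a\sum_{i\ge0}c_{ij}(tu_a)^i .
\]
Here $c_{i+1,j}/c_{ij}\to1$ as $i\to\infty$, so $t_0$ is a singular point by Fact \ref{fact:Fabry}. The case $a=\infty$ is symmetric.
\end{proof}

\section{The generating operator $T$ on bounded symmetric domains}\label{sec:BSD}

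Let $\cD\subset V=\C^n$ be an irreducible bounded symmetric domain, realized as the open unit ball of the spectral norm $\|\cdot\|$. Let $r$ be its rank, $p$ its genus and $\rho:=n/r$. Let $d$ be the dimension of the off-diagonal Peirce spaces; it plays no role if $r=1$. We use the following standard notation \cite{FK,L}.

The generic norm is $h(z,w)$, the Bergman operator is $B(z,w)$, and the quasi-inverse is $z^w$. All three are holomorphic in $z$ and antiholomorphic in $w$. We write $B_w:=B(w,w)$. Let $G$ be the universal cover of $\operatorname{Aut}(\cD)_0$, and $K$ the stabilizer of $0$. We put $j(g,z):=(\det g'(z))^{1/p}$; complex powers of $j$ are well defined on $G\times\cD$. The Shilov boundary $\Sigma$ carries its $K$-invariant probability measure.

The polynomials on $V$ split into $K$-types $\cP_\bfm$, indexed by partitions $\bfm=(m_1\ge\dots\ge m_r\ge0)$. Let $K_\bfm$ be the reproducing kernel of $\cP_\bfm$ for the Fischer product $\langle\cdot,\cdot\rangle_F$. We write $|\bfm|=\sum m_i$, and $\bfk\subset\bfm$ if $k_i\le m_i$ for all $i$. We put
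\[
(s)_\bfm:=\prod_{i=1}^r\bigl(s-\tfrac d2(i-1)\bigr)_{m_i}.
\]
For $\cD=\Delta$ one has $h=1-z\bar w$, $B=h^2$, $z^w=z/h$, $K_\ell=(z\bar w)^\ell/\ell!$, $p=2$ and $\rho=1$.

Let $\kappa_{\bfm,t}(x,y):=K_\bfm(x-y,t)$, and let $\kappa^{\bfk,\bfl}_{\bfm,t}$ be its component in $\cP_\bfk\otimes\cP_\bfl$. By Fact \ref{fact:FK}\,(1), only $\bfk,\bfl\subset\bfm$ occur. For $\lambda\in\C^2$ and $f\in\cO(\cD\times\cD)$ we define
\begin{equation}\label{eq:Rm}
R_\bfm f(z,t):=\sum_{\bfk,\bfl\subset\bfm}
\frac{(\lambda_1)_\bfm(\lambda_2)_\bfm}{(\lambda_1)_\bfk(\lambda_2)_\bfl}
\bigl\langle f(z+\cdot,z+\cdot),\kappa^{\bfk,\bfl}_{\bfm,t}\bigr\rangle_F .
\end{equation}
This is a homogeneous differential operator of order $|\bfm|$ with constant coefficients, followed by restriction to the diagonal. It is polynomial in $\lambda$, and $R_\bfm f(z,\cdot)\in\cP_\bfm$. Up to normalization, the $R_\bfm$ are the brackets of Peng and Zhang \cite{PZ}.

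We define the generating operator and its domain by
\[
Tf:=\sum_\bfm\frac{R_\bfm f}{(\rho)_\bfm},\qquad
\Omega:=\bigl\{(z,t)\in\cD\times V:\|B_z^{-1/2}t\|<\tfrac12\bigr\}.
\]
For $\cD=\Delta$, the operator \eqref{eq:Rm} is $t^\ell R_\ell$. Thus $T$ is \eqref{eq:T}, and $\Omega=\Omega_\Delta$. The group $G$ acts from the right by
\begin{align*}
(f|g)(\zeta_1,\zeta_2)&:=j(g,\zeta_1)^{\lambda_1}j(g,\zeta_2)^{\lambda_2}f(g\zeta_1,g\zeta_2),\\
(F|g)(z,t)&:=j(g,z)^{\nu}F(gz,g'(z)t).
\end{align*}

\begin{theorem}\label{thm:BSD}
{\rm(1)} For every $\lambda\in\C^2$, the series $Tf$ converges locally uniformly on $\Omega$. The operator $T\colon\cO(\cD\times\cD)\to\cO(\Omega)$ is continuous and $G$-equivariant.

\noindent{\rm(2)} Let $\lambda_1,\lambda_2\in\{\rho\}\cup(p-1,\infty)$, and let $\omega_{\lambda_1},\omega_{\lambda_2}$ be the measures of Fact \ref{fact:FK}\,{\rm(3)}. If $f$ is holomorphic near $\overline\cD\times\overline\cD$, then
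\[
Tf(z,t)=\iint\frac{{}_2F_1(\lambda_1,\lambda_2;\rho;t,a^z-b^z)}{h(z,a)^{\lambda_1}h(z,b)^{\lambda_2}}f(a,b)\,d\omega_{\lambda_1}(a)\,d\omega_{\lambda_2}(b),
\]
where ${}_2F_1(\lambda_1,\lambda_2;\rho;t,x):=\sum_\bfm(\lambda_1)_\bfm(\lambda_2)_\bfm K_\bfm(t,x)/(\rho)_\bfm$.
\end{theorem}

\begin{remark}
In the Hardy case $\lambda_1=\lambda_2=\rho$, the integral is over $\Sigma\times\Sigma$, and by Fact \ref{fact:FK}\,(2) its kernel is
\[
\bigl(h(z,a)\,h(z,b)\,h(t,a^z-b^z)\bigr)^{-\rho}.
\]
For $\cD=\Delta$ this is $ab/Q$ with $(\zeta_1,\zeta_2)=(a,b)$, and we recover the formula of \cite{KP23}.
\end{remark}

We first record the shape of $\Omega$.

\begin{lemma}\label{lem:convex}
The domain $\Omega$ is bounded and convex. It is stable under multiplication by $c\in\C$ with $|c|\le1$, and under $(z,t)\mapsto(gz,g'(z)t)$ for $g\in G$.
\end{lemma}

\begin{proof}
Consider the set of pairs $(\varphi(0),\frac12\varphi'(0))$, where $\varphi\colon\Delta\to\cD$ is holomorphic with relatively compact image. This set has all the stated properties. By Cauchy's inequality, its fibre over $0$ is $\frac12\cD$. Its fibre over $z$ is therefore $g_z'(0)(\frac12\cD)=\frac12B_z^{1/2}\cD$, with $g_z$ as in Fact \ref{fact:Jordan}\,(3). Hence the set is $\Omega$.
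\end{proof}

The covariance in the next lemma is due to \cite{PZ}. We include a proof for all complex weights.

\begin{lemma}\label{lem:cov}
Let $\lambda\in\C^2$.

\noindent{\rm(1)} For $a,b\in\overline\cD$, put $f_{a,b}:=h(\zeta_1,a)^{-\lambda_1}h(\zeta_2,b)^{-\lambda_2}$. Then
\[
R_\bfm f_{a,b}(z,t)=(\lambda_1)_\bfm(\lambda_2)_\bfm\,f_{a,b}(z,z)\,K_\bfm(t,a^z-b^z).
\]
{\rm(2)} $R_\bfm(f|g)=(R_\bfm f)|g$ for all $f\in\cO(\cD\times\cD)$ and $g\in G$.
\end{lemma}

\begin{proof}
(1) By Facts \ref{fact:Jordan}\,(1) and \ref{fact:FK}\,(2), for small $x,y$ we have
\[
f_{a,b}(z+x,z+y)=f_{a,b}(z,z)\sum_{\bfk,\bfl}(\lambda_1)_\bfk(\lambda_2)_\bfl K_\bfk(x,a^z)K_\bfl(y,b^z).
\]
Insert this in \eqref{eq:Rm} and use the reproducing property.

(2) Let $a,b\in\cD$, and put $\alpha=g^{-1}a$ and $\beta=g^{-1}b$. By Fact \ref{fact:Jordan}\,(2), $f_{a,b}|g$ is a constant multiple of $f_{\alpha,\beta}$. Likewise $h(gz,a)/h(gz,b)$ is a constant multiple of $h(z,\alpha)/h(z,\beta)$. Taking logarithmic derivatives in $z$, we obtain
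\[
g'(z)^*(a^{gz}-b^{gz})=\alpha^z-\beta^z .
\]
Moreover $K_\bfm(g'(z)t,x)=K_\bfm(t,g'(z)^*x)$, since $g'(z)\in K_\C$. So (1) gives the assertion for $f=f_{a,b}$.

For real $\lambda_1,\lambda_2>p-1$, the $f_{a,b}$ are the reproducing kernels of a Hilbert space containing all polynomials. They thus span a dense subspace of $\cO(\cD\times\cD)$, and (2) follows for these $\lambda$. Both sides of (2) are entire in $\lambda$, so it holds in general.
\end{proof}

From now on, $A_\bfm\lesssim A'_\bfm$ means that $A_\bfm\le C(1+|\bfm|)^CA'_\bfm$, with $C$ depending only on $\cD$ and $\lambda$. For example, $\dim\cP_\bfm\lesssim1$.

The kernel $(\rho)_\bfm K_\bfm$ reproduces $\cP_\bfm$ in $L^2(\Sigma)$, and $K$ is transitive on $\Sigma$. So this kernel equals $\dim\cP_\bfm$ on the diagonal of $\Sigma\times\Sigma$. The Cauchy--Schwarz inequality and the maximum principle then give
\begin{equation}\label{eq:Kbound}
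(\rho)_\bfm|K_\bfm(x,t)|\le\dim\cP_\bfm\cdot(\|x\|\,\|t\|)^{|\bfm|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:BSD}]
(1) For $\bfk\subset\bfm$, we put
\[
\theta_\bfk(s):=\frac{(s)_\bfm(\rho)_\bfk}{(s)_\bfk(\rho)_\bfm}
=\prod_{i=1}^r\ \prod_{k_i\le k<m_i}\frac{s-\frac d2(i-1)+k}{\rho-\frac d2(i-1)+k}.
\]
Since $\rho-\frac d2(r-1)\ge1$, each factor has modulus at most $1+|s-\rho|/(k+1)$. Hence $|\theta_\bfk(\lambda_1)\theta_\bfl(\lambda_2)|\lesssim1$, uniformly in $\bfk,\bfl\subset\bfm$.

Let $f$ be holomorphic near $\overline\cD\times\overline\cD$. By Fact \ref{fact:FK}\,(3),
\[
\frac{R_\bfm f(0,t)}{(\rho)_\bfm}=\sum_{\bfk,\bfl\subset\bfm}\theta_\bfk(\lambda_1)\theta_\bfl(\lambda_2)
\bigl\langle f,(\rho)_\bfm\kappa_{\bfm,t}^{\bfk,\bfl}\bigr\rangle_{L^2(\Sigma\times\Sigma)} .
\]
The components $\kappa^{\bfk,\bfl}_{\bfm,t}$ are mutually orthogonal, and $\|x-y\|\le2$ on $\Sigma\times\Sigma$. By \eqref{eq:Kbound}, the modulus of the sum is $\lesssim(2\|t\|)^{|\bfm|}\sup_{\Sigma\times\Sigma}|f|$.

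For a general $f\in\cO(\cD\times\cD)$, we apply this to $f(s\zeta_1,s\zeta_2)$ with $0<s<1$. As $R_\bfm$ is homogeneous of order $|\bfm|$, we get
\[
\frac{|R_\bfm f(0,t)|}{(\rho)_\bfm}\lesssim\Bigl(\frac{2\|t\|}s\Bigr)^{|\bfm|}\sup_{s\cD\times s\cD}|f| .
\]
By Lemma \ref{lem:cov}\,(2),
\[
R_\bfm f(z,t)=h(z,z)^{-\nu/2}R_\bfm(f|g_z)(0,B_z^{-1/2}t).
\]
On a compact subset of $\Omega$ we can choose $s<1$ larger than the maximum of $2\|B_z^{-1/2}t\|$. This gives normal convergence and continuity. Equivariance follows from Lemma \ref{lem:cov}\,(2).

(2) By Fact \ref{fact:FK}, we have $f=\iint f(a,b)f_{a,b}\,d\omega_{\lambda_1}(a)\,d\omega_{\lambda_2}(b)$. The integrand is a continuous map from $\overline\cD\times\overline\cD$ to $\cO(\cD\times\cD)$. We may therefore apply $T$ under the integral and use Lemma \ref{lem:cov}\,(1).
\end{proof}

\section{Holographic operators and the image of $T$}\label{sec:inverse}

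We keep the notation of Section \ref{sec:BSD}, and set
\[
\cZ:=\bigl\{\tfrac d2 s-k:\ s=0,1,\dots,2r-2,\ \ k\in\N\bigr\}.
\]
For $r=1$ this is $-\N$.

\begin{theorem}[isomorphism theorem]\label{thm:iso}
Let $\cD$ be an irreducible bounded symmetric domain and $\lambda\in\C^2$. If $\lambda_1+\lambda_2\notin\cZ$, then
\[
T\colon\cO(\cD\times\cD)\overset\sim\longrightarrow\cO(\Omega)
\]
is a $G$-equivariant isomorphism of Fr\'echet spaces. If $\lambda_1+\lambda_2\in\cZ$, then $T$ is not injective.
\end{theorem}

A convex domain is a domain of holomorphy, so $\Omega$ cannot be enlarged when $\nu\notin\cZ$. The theorem also shows that the expansion $f=\sum_\bfm T^{-1}(R_\bfm f)/(\rho)_\bfm$ converges locally uniformly for every $f\in\cO(\cD\times\cD)$.

\begin{corollary}\label{cor:disc}
Let $D$ be a disc, a half plane, or $\C$. Then $T\colon\cO(D\times D)\to\cO(\Omega_D)$ is bijective if and only if $\lambda_1+\lambda_2\notin-\N$.
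\end{corollary}

For example, let $\nu\notin-\N$ and $g_\ell\in\cO(\Pi)$ for $\ell\in\N$. There is $f\in\cO(\Pi\times\Pi)$ with $R_\ell f=g_\ell$ for all $\ell$ if and only if $\sum g_\ell(z)t^\ell/\ell!$ converges locally uniformly on $\{|t|<\im z\}$. This $f$ is unique.

\begin{remark}
For a disc or a half plane, the fibres of $\Omega_D$ are discs centred at $0$. Hence Corollary \ref{cor:disc} remains true if $1/\ell!$ is replaced by any $a_\ell\neq0$ with $(|a_\ell|\,\ell!)^{1/\ell}\to1$. This covers the normalization used for the closed formula in \cite{KP24}.
\end{remark}

The proof has three steps. We invert $T$ on polynomials, we express the inverse by an integral when $\re\nu$ is large, and we continue this integral in the weight while keeping control of its size. With $m_{r+1}:=0$, put
\begin{equation}\label{eq:mu}
\mu_\bfm(\nu):=\prod_{1\le i\le j\le r}\bigl(\nu-1-\tfrac d2(i+j-2)+m_i+m_{j+1}\bigr)_{m_j-m_{j+1}} .
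\end{equation}
For $r=1$ this is $(\nu+\ell-1)_\ell$.

\begin{lemma}\label{lem:mu}
{\rm(1)} Let $q\in\cP_\bfm$. Then $R_\bfm(q(\zeta_1-\zeta_2))=\mu_\bfm(\nu)q(t)$, and $R_{\bfm'}(q(\zeta_1-\zeta_2))=0$ for $\bfm'\ne\bfm$.

\noindent{\rm(2)} The operator $T$ is injective if and only if $\nu\notin\cZ$. In that case it is bijective on homogeneous polynomials of each degree.
\end{lemma}

\begin{proof}
(1) The function $R_{\bfm'}(q(\zeta_1-\zeta_2))$ does not depend on $z$. It defines a $K$-map $\cP_\bfm\to\cP_{\bfm'}$, which vanishes if $\bfm'\ne\bfm$. Let $\lambda_1,\lambda_2>p-1$. By Fact \ref{fact:FK}\,(3), the value of $R_\bfm(q(\zeta_1-\zeta_2))$ is
\[
(\lambda_1)_\bfm(\lambda_2)_\bfm\langle q(x-y),K_\bfm(x-y,t)\rangle_{L^2(\omega_{\lambda_1}\otimes\omega_{\lambda_2})}.
\]
By Fact \ref{fact:Nak} and polarization, this is $\mu_\bfm(\nu)q(t)$. Both sides are polynomial in $\lambda$, so the identity holds for all $\lambda$.

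(2) Every linear factor of \eqref{eq:mu} has the form $\nu-1-\frac d2s+k$, with integers $0\le s\le2r-2$ and $k\ge1$. Every such form occurs: choose $i\le j$ with $i+j-2=s$, and let $\bfm$ have $j$ parts equal to $k$. Hence some $\mu_\bfm(\nu)$ vanishes if and only if $\nu\in\cZ$. In that case $T$ has a kernel by (1).

Let $\nu\notin\cZ$ and $f\neq0$. Write
\[
f(\zeta_1,\zeta_2)=\varphi(\zeta_2,\zeta_1-\zeta_2)+O(\|\zeta_1-\zeta_2\|^{M+1}),
\]
where $\varphi\not\equiv0$ is homogeneous of degree $M$ in its second variable. If $|\bfm|=M$, then $R_\bfm$ has order $M$. By (1), $R_\bfm f(z,\cdot)$ is then $\mu_\bfm(\nu)$ times the $\cP_\bfm$-component of $\varphi(z,\cdot)$. Thus $Tf\ne0$. Finally, $T$ maps the finite-dimensional space of homogeneous polynomials of a given degree on $V\times V$ to itself.
\end{proof}

Let $\re\nu>p-1$, and let $F\in\cO(\overline\cD)\otimes\cP_\bfm$, where $\cO(\overline\cD)$ is the space of functions holomorphic near $\overline\cD$. For $\zeta=(\zeta_1,\zeta_2)\in\cD\times\cD$, we set
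\begin{equation}\label{eq:S}
SF(\zeta):=\int_\cD\frac{F(w,\tau(w,\zeta))}{h(\zeta_1,w)^{\lambda_1}h(\zeta_2,w)^{\lambda_2}}\,h(w,w)^{\nu-p}\,dw,
\end{equation}
where $\tau(w,\zeta):=\frac14B_w(\zeta_1^w-\zeta_2^w)$. Up to a constant, this is Nakahama's holographic operator \cite[Cor.~3.5]{N19}. The factor $\frac14$ is the key to our estimate. By Fact \ref{fact:Jordan}\,(3), we have $B_w^{-1/2}\tau=\frac14(g_{-w}\zeta_1-g_{-w}\zeta_2)$, and therefore
\begin{equation}\label{eq:inOmega}
(w,\tau(w,\zeta))\in\Omega\qquad\text{for all }w,\zeta_1,\zeta_2\in\cD .
\end{equation}
With the polynomial $\delta$ of Fact \ref{fact:HC}, we put
\[
\gamma_\bfm(\nu):=\frac{4^{|\bfm|}(\rho)_\bfm\,\delta(\nu,\bfm)}{\mu_\bfm(\nu)}.
\]

\begin{proposition}[inversion formula]\label{prop:S}
If $\re\nu>p-1$ and $F\in\cO(\overline\cD)\otimes\cP_\bfm$, then $T(\gamma_\bfm(\nu)SF)=F$.
\end{proposition}

\begin{proof}
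Note that $\nu\notin\cZ$, because $p-1>d(r-1)$. For $q\in\cP_\bfm$, put $Jq(\zeta):=q(\frac14(\zeta_1-\zeta_2))$. For $g\in G$, put
\[
q_g:=(F|g)(0,\cdot)\in\cP_\bfm,\qquad I_F(g):=(Jq_g)|g^{-1}.
\]
An element $k\in K$ acts linearly, and $j(k,\cdot)$ is constant. Since $\nu=\lambda_1+\lambda_2$, it follows that $I_F(gk)=I_F(g)$. By Fact \ref{fact:Jordan}\,(3),
\[
q_{g_w}(t)=h(w,w)^{\nu/2}F(w,B_w^{1/2}t),\qquad
SF=\int_\cD I_F(g_w)\,h(w,w)^{-p}\,dw .
\]
The measure $h(w,w)^{-p}dw$ is invariant, and $I_{F|g_0}(g)=I_F(g_0g)|g_0$. Hence $S(F|g_0)=(SF)|g_0$ for all $g_0\in G$.

By Lemmas \ref{lem:cov}\,(2) and \ref{lem:mu}\,(1), $R_{\bfm'}I_F(g_w)=0$ for $\bfm'\ne\bfm$, and
\[
R_\bfm I_F(g_w)(0,t)=4^{-|\bfm|}\mu_\bfm(\nu)\,h(w,w)^\nu F(w,B_wt).
\]
We integrate over $w$. The rotations $w\mapsto e^{\sqrt{-1}\theta}w$ fix $B_w$ and $h(w,w)$, so averaging over them replaces $F(w,\cdot)$ by $F(0,\cdot)$. Fact \ref{fact:HC} now gives $T(\gamma_\bfm(\nu)SF)(0,t)=F(0,t)$. The space $\cO(\overline\cD)\otimes\cP_\bfm$ is $G$-stable, and $S$ and $T$ are equivariant. So the identity holds at every $z\in\cD$.
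\end{proof}

\begin{lemma}\label{lem:gamma}
For every compact set $A\subset\C\setminus\cZ$ there is $C>0$ such that $|\gamma_\bfm(\nu)|\le C(1+|\bfm|)^C$ for all $\nu\in A$ and all $\bfm$.
\end{lemma}

\begin{proof}
In this proof the implied constants depend on $A$. The factor of \eqref{eq:mu} with indices $(i,j)$ is the product of the numbers $\nu-1-\frac d2(i+j-2)+k$ over $m_i+m_{j+1}\le k<m_i+m_j$. These numbers are bounded away from $0$, and each differs from $k+1$ by a bounded amount. Hence
\[
|\mu_\bfm(\nu)|\gtrsim\prod_{i\le j}\frac{(m_i+m_j)!}{(m_i+m_{j+1})!}
=\prod_{i=1}^r\frac{(2m_i)!}{m_i!}\gtrsim4^{|\bfm|}\prod_{i=1}^rm_i!\,.
\]
On the other hand, $(\rho)_\bfm\lesssim\prod_i m_i!$ and $|\delta(\nu,\bfm)|\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:est}
Let $\lambda\in\C^2$ with $\nu\notin\cZ$, let $L\subset\cD\times\cD$ be compact, and let $\varepsilon>0$. There is $C>0$ such that
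\[
\sup_L|T^{-1}F|\le C(1+\varepsilon)^M\sup_\Omega|F|
\]
for every $M\in\N$ and every homogeneous polynomial $F(z,t)$ of degree $M$.
\end{proposition}

\begin{proof}
Write $F=\sum_{|\bfm|\le M}F_\bfm$ with $F_\bfm(z,\cdot)\in\cP_\bfm$. Each $F_\bfm$ is homogeneous of degree $M$. The fibre of $\Omega$ over $z$ is $\frac12B_z^{1/2}\cD$, and $B_z^{1/2}$ preserves every $\cP_\bfm$. Projecting by the kernel in \eqref{eq:Kbound}, we get $\sup_\Omega|F_\bfm|\le\dim\cP_\bfm\cdot\sup_\Omega|F|$. Polynomial factors in $M$ can be absorbed by a change of $\varepsilon$. So we may assume that $F=F_\bfm$, provided that our constants do not depend on $\bfm$.

For $\sigma\in\C$, let $T_\sigma$ be the generating operator with weights $(\lambda_1+\sigma,\lambda_2)$, and fix $\zeta\in L$. On homogeneous polynomials of degree $M$, the operator $T_\sigma$ is a matrix polynomial in $\sigma$. By Lemma \ref{lem:mu}\,(2), the function
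\[
\psi(\sigma):=(T_\sigma^{-1}F)(\zeta)
\]
is rational, and it is regular wherever $\nu+\sigma\notin\cZ$.

Let $\Lambda_s$ be the distribution $h(w,w)^s\mathbf 1_{\cD}$. By Fact \ref{fact:Atiyah}, it is meromorphic in $s\in\C$, with support in $\overline\cD$. The function
\[
\phi_\sigma(w):=h(\zeta_1,w)^{-\lambda_1-\sigma}h(\zeta_2,w)^{-\lambda_2}F(w,\tau(w,\zeta))
\]
is entire in $\sigma$. It is smooth in $w$ on a neighbourhood of $\overline\cD$ that depends only on $L$. Proposition \ref{prop:S} gives
\begin{equation}\label{eq:psi}
\psi(\sigma)=\gamma_\bfm(\nu+\sigma)\,\langle\Lambda_{\nu+\sigma-p},\phi_\sigma\rangle
\end{equation}
for large $\re\sigma$. Hence \eqref{eq:psi} is an identity of meromorphic functions on $\C$.

Choose $\eta>0$ such that $\nu+\sigma\notin\cZ$ for $|\sigma|\le\eta$, and such that $\Lambda_{\nu+\sigma-p}$ has no pole on $|\sigma|=\eta$. This choice is independent of $F$, $\bfm$ and $\zeta$. By Lemma \ref{lem:convex}, $\overline{c\,\Omega}\subset c'\Omega$ whenever $0<c<c'$. So, by \eqref{eq:inOmega}, there is a compact neighbourhood $U$ of $\overline\cD$ such that $\phi_\sigma$ is smooth near $U$ and
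\[
(w,\tau(w,\zeta))\in(1+\varepsilon)\Omega\qquad\text{for }w\in U,\ \zeta\in L .
\]
By the Banach--Steinhaus theorem, there are $k\in\N$ and $C_1$ such that
\[
|\langle\Lambda_{\nu+\sigma-p},\phi\rangle|\le C_1\|\phi\|_{C^k(U)}
\]
for $|\sigma|=\eta$ and all smooth $\phi$. The chain rule and Cauchy's inequalities give
\[
\|\phi_\sigma\|_{C^k(U)}\le C_2\sup_{(1+2\varepsilon)\Omega}|F|=C_2(1+2\varepsilon)^M\sup_\Omega|F|,
\]
where $C_2$ is independent of $F$, of $\zeta\in L$, and of $\sigma$ on the circle. We now apply the maximum principle, \eqref{eq:psi} and Lemma \ref{lem:gamma}:
\[
|T^{-1}F(\zeta)|=|\psi(0)|\le\max_{|\sigma|=\eta}|\psi(\sigma)|
\le C_3(1+M)^{C_3}(1+2\varepsilon)^M\sup_\Omega|F| .
\]
Since $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
In view of Theorem \ref{thm:BSD}, Lemma \ref{lem:mu} and the open mapping theorem, it remains to prove surjectivity for $\nu\notin\cZ$.

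Let $F\in\cO(\Omega)$. By Lemma \ref{lem:convex}, its homogeneous expansion $F=\sum_MF^{(M)}$ converges in $\cO(\Omega)$, and $\sup_\Omega|F^{(M)}|\le C_\varepsilon(1+\varepsilon)^M$ for every $\varepsilon>0$. The polynomial $T^{-1}F^{(M)}$ is homogeneous of degree $M$. For compact $L\subset\cD\times\cD$ and $0<s<1$, Proposition \ref{prop:est} therefore gives
\[
\sup_{sL}|T^{-1}F^{(M)}|\le C\,s^M(1+\varepsilon)^{2M}.
\]
Every compact subset of $\cD\times\cD$ lies in such a set $sL$. Taking $\varepsilon$ small, we see that $f:=\sum_MT^{-1}F^{(M)}$ converges in $\cO(\cD\times\cD)$. By continuity, $Tf=F$.
\end{proof}

To pass from $\Delta$ to other plane domains, we use the following form of the classical covariance.

\begin{lemma}\label{lem:Moebius}
Let $D\subset\C$ be open. Let $g$ be a M\"obius map with no pole in $D$, such that $\log g'$ has a single-valued branch on $D$. Then $T$ is bijective for $D$ if and only if it is bijective for $gD$.
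\end{lemma}

\begin{proof}
For $a,b\in\PP$ and $z\in D\setminus\{a,b\}$ one has
\[
g'(z)\bigl(u_{ga}(gz)-u_{gb}(gz)\bigr)=u_a(z)-u_b(z).
\]
Hence $(z,t)\mapsto(gz,g'(z)t)$ maps $\Omega_D$ onto $\Omega_{gD}$. Define $f|g$ and $F|g$ as in Section \ref{sec:BSD}, with $j=(g')^{1/2}$. The identity $R_\ell(f|g)=(g')^{\nu/2+\ell}(R_\ell f)\circ g$ holds for positive integer weights \cite[Cor.~1]{KP24}. After division by $(g')^{\nu/2}$, both sides are polynomial in $\lambda$, so it holds for all weights. Thus $T(f|g)=(Tf)|g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
For discs and half planes, combine Theorem \ref{thm:iso} for $\Delta$ with Lemma \ref{lem:Moebius}. Let $D=\C$. If $\nu\notin-\N$, we solve $Tf=F$ on each disc $|\zeta|<R$; the solutions are unique, so they glue. If $\nu\in-\N$, then $T$ kills some power of $\zeta_1-\zeta_2$.
\end{proof}

\section{The generating operator $T$ and the shape of $D$}\label{sec:round}

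Theorem \ref{thm:domain} holds for every open set, so one may ask whether Corollary \ref{cor:disc} extends, at least to convex domains. It does not.

\begin{theorem}\label{thm:round}
Let $D\subset\C$ be non-empty, open and connected. Assume that $\log(\zeta-c_0)$ has a single-valued branch on $D$ for some $c_0\notin\overline D$. Then the following conditions on $(D,\lambda)$ are equivalent:

\noindent{\rm(i)} $T\colon\cO(D\times D)\to\cO(\Omega_D)$ is bijective;

\noindent{\rm(ii)} $\lambda_1+\lambda_2\notin-\N$, and $D$ is a disc or a half plane.
\end{theorem}

The assumption holds if $D$ is bounded, if $D$ is convex and $D\neq\C$, or if $D$ is simply connected and not dense. We do not know whether the theorem holds for all domains $D\ne\C$; slit planes, for example, are not covered.

\begin{proof}
Corollary \ref{cor:disc} shows that (ii) implies (i). Assume (i). By Lemma \ref{lem:mu}\,(1),
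\begin{equation}\label{eq:power}
T\bigl((\zeta_1-\zeta_2)^\ell\bigr)=\frac{(\nu+\ell-1)_\ell}{\ell!}\,t^\ell ,
\end{equation}
so $\nu\notin-\N$.

By Lemma \ref{lem:Moebius} with $g(\zeta)=(\zeta-c_0)^{-1}$, we may assume that $D$ is bounded. The boundary of the smallest closed disc containing $D$ meets $\overline D$ in at least two points. After an affine map and an automorphism of $\Delta$, we may thus assume that
\[
D\subset\Delta\quad\text{and}\quad\pm1\in\overline D .
\]
It suffices to show that $D=\Delta$.

Suppose that there is $c\in\Delta\setminus D$. The maps $\zeta\mapsto(\zeta+s)/(1+s\zeta)$ with $0<s<1$ preserve our normalization. As $s\uparrow1$, they move $c$ to $1$ non-tangentially. So we may assume that $c$ lies in the open disc with diameter $[\frac13,1]$, that is, $|c^{-1}-2|<1$.

This inequality says that at $(z,t)=(0,\frac12)$ we have
\[
u_c(z)-t^{-1}=u_b(z)\qquad\text{for some }b\in\PP\setminus\overline\Delta .
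\]
The same then holds for all nearby $(z,t)$. Since $b,c\in E$, the set $\Omega_D$ misses a neighbourhood of $(0,\frac12)$. Now $\Omega_D\subset\Omega_\Delta$, and $(0,\frac12)$ is the only point of $\overline{\Omega_\Delta}$ with $\re t\geq\frac12$. Hence there is $0<\eta<\frac12$ such that $\re t\le\frac12-\eta$ on $\Omega_D$.

Choose $\zeta_1,\zeta_2\in D$ near $1$ and $-1$, so that $x:=\zeta_1-\zeta_2$ satisfies $\re(x/4)>\frac12-\eta$. The functions $F_w:=(w-t)^{-1}$ form a holomorphic family in $\cO(\Omega_D)$ for $\re w>\frac12-\eta$. By the open mapping theorem, $T^{-1}$ is continuous. So $w\mapsto(T^{-1}F_w)(\zeta_1,\zeta_2)$ is holomorphic on this half plane. For large $|w|$, \eqref{eq:power} gives
\[
(T^{-1}F_w)(\zeta_1,\zeta_2)=\sum_{\ell=0}^\infty\frac{\ell!}{(\nu+\ell-1)_\ell}\,\frac{x^\ell}{w^{\ell+1}} .
\]
The ratio of consecutive coefficients $\ell!/(\nu+\ell-1)_\ell$ tends to $\frac14$. By Fact \ref{fact:Fabry}, the series converges for $|w|>|x|/4$ and is singular at $w=x/4$. But the half plane contains the whole ray $\{sx/4:s\ge1\}$. This is a contradiction.
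\end{proof}

\section{Appendix: Quoted results}

The notation is that of Section \ref{sec:BSD}. We write $(\cdot|\cdot)$ for the $K$-invariant inner product on $V$ in which minimal tripotents have length one, and $K_\C\subset GL(V)$ for the complexification of the image of $K$.

\begin{fact}[\cite{L,FK}]\label{fact:Jordan}
{\rm(1)} One has $\det B=h^p$. If $\|z\|\,\|w\|<1$, then $h(z,w)\ne0$ and $h(z+x,w)=h(z,w)h(x,w^z)$. Moreover $h(x,w)=1-(x|w)+O(\|x\|^2)$.

\noindent{\rm(2)} Each $g\in G$ extends holomorphically to a neighbourhood of $\overline\cD$. It satisfies $g'(z)\in K_\C$ and $h(gz,gw)=j(g,z)h(z,w)\overline{j(g,w)}$. The measure $h(w,w)^{-p}dw$ is $G$-invariant.

\noindent{\rm(3)} For $w\in\cD$, the map $g_w(\zeta):=w+B_w^{1/2}\zeta^{-w}$ lifts to an element of $G$, with
\[
g_w^{-1}=g_{-w},\qquad g_w'(0)=B_w^{1/2},\qquad j(g_w,\zeta)=\frac{h(w,w)^{1/2}}{h(\zeta,-w)} .
\]
\end{fact}

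\begin{fact}[\cite{FK,U}]\label{fact:FK}
{\rm(1)} The spaces $\cP_\bfm$ are pairwise inequivalent irreducible $K_\C$-modules, and consist of homogeneous polynomials of degree $|\bfm|$. All derivatives of an element of $\cP_\bfm$ lie in $\bigoplus_{\bfk\subset\bfm}\cP_\bfk$.

\noindent{\rm(2)} $h(z,w)^{-s}=\sum_\bfm(s)_\bfm K_\bfm(z,w)$ for $s\in\C$ and $\|z\|\,\|w\|<1$.

\noindent{\rm(3)} Let $\omega_\rho$ be the invariant probability measure on $\Sigma$. For $s>p-1$, let $\omega_s$ be the probability measure on $\cD$ proportional to $h(w,w)^{s-p}dw$. For $s\in\{\rho\}\cup(p-1,\infty)$, the $\cP_\bfm$ are mutually orthogonal in $L^2(\omega_s)$, and $\|q\|^2_{L^2(\omega_s)}=\|q\|_F^2/(s)_\bfm$ for $q\in\cP_\bfm$.
\end{fact}

\begin{fact}[Nakahama {\cite[Sect.~8]{N23}}]\label{fact:Nak}
For $\lambda_1,\lambda_2>p-1$ and $q\in\cP_\bfm$,
\[
\|q(x-y)\|^2_{L^2(\omega_{\lambda_1}\otimes\omega_{\lambda_2})}
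=\frac{\mu_\bfm(\lambda_1+\lambda_2)}{(\lambda_1)_\bfm(\lambda_2)_\bfm}\,\|q\|_F^2 ,
\]
where $\mu_\bfm$ is the polynomial \eqref{eq:mu}. Equivalently,
\[
\mu_\bfm(\nu)=\frac{\prod_{1\le i\le j\le r}\bigl(\nu-1-\frac d2(i+j-2)\bigr)_{m_i+m_j}}
{\prod_{1\le i<j\le r+1}\bigl(\nu-1-\frac d2(i+j-3)\bigr)_{m_i+m_j}} .
\]
\end{fact}

\begin{fact}[Harish-Chandra \cite{HC}]\label{fact:HC}
There is a polynomial $\delta$ in the $r+1$ variables $(\nu,\bfm)$ such that, for $\re\nu>p-1$ and $q\in\cP_\bfm$,
\[
\delta(\nu,\bfm)\int_\cD q(B_wt)\,h(w,w)^{\nu-p}\,dw=q(t).
\]
\end{fact}

For real $\nu$ this is the formula for the formal degree of a holomorphic discrete series representation. Up to a constant, $\delta$ is the formal degree divided by $\dim\cP_\bfm$, which is a product of affine functions of $(\nu,\bfm)$ over the positive non-compact roots. The case of complex $\nu$ follows by analytic continuation.

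\begin{fact}[Atiyah \cite{A}]\label{fact:Atiyah}
Let $u\ge0$ be a non-zero real-analytic function on a real vector space. Let $A$ be a set defined by finitely many real-analytic inequalities $v_i\ge0$. Then $u^s\mathbf 1_A$, defined for $\re s>0$, extends to a distribution-valued meromorphic function of $s\in\C$.
\end{fact}

We apply this with $u=h(w,w)^2$ and $A=\overline\cD$. The condition $\|w\|\le1$ says that a Hermitian matrix depending polynomially on $(w,\bar w)$ is positive semidefinite, so its principal minors serve as the $v_i$.

\begin{fact}[Fabry; see \cite{B}]\label{fact:Fabry}
If $a_\ell/a_{\ell+1}\to x_0\in\C\setminus\{0\}$, then $\sum a_\ell x^\ell$ has radius of convergence $|x_0|$, and $x_0$ is a singular point of its sum.
\end{fact}

\begin{thebibliography}{99}
\bibitem{A} M.~F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.
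\bibitem{B} L. Bieberbach, \emph{Analytische Fortsetzung}, Springer, 1955.
\bibitem{Co} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.
\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.
\bibitem{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups VI}, Amer. J. Math. \textbf{78} (1956), 564--628.
\bibitem{K23} T. Kobayashi, \emph{Generating operators of symmetry breaking---from discrete to continuous}, arXiv:2307.16587.
\bibitem{KP20} T. Kobayashi and M. Pevzner, \emph{Inversion of Rankin--Cohen operators via holographic transform}, Ann. Inst. Fourier \textbf{70} (2020), 2131--2190.
\bibitem{KP23} T. Kobayashi and M. Pevzner, \emph{A generating operator for Rankin--Cohen brackets}, arXiv:2306.16800.
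\bibitem{KP24} T. Kobayashi and M. Pevzner, \emph{A short proof for Rankin--Cohen brackets and generating operators}, Springer Proc. Math. Stat. \textbf{473} (2025), 3--15; arXiv:2402.05363.
\bibitem{KP26} T. Kobayashi and M. Pevzner, \emph{Rankin--Cohen brackets in representation theory}, arXiv:2601.15750.
\bibitem{L} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, University of California, Irvine, 1977.
\bibitem{N19} R. Nakahama, \emph{Construction of intertwining operators between holomorphic discrete series representations}, SIGMA \textbf{15} (2019), 036.
\bibitem{N23} R. Nakahama, \emph{Computation of weighted Bergman inner products on bounded symmetric domains and Parseval--Plancherel-type formulas under subgroups}, SIGMA \textbf{19} (2023), 049.
\bibitem{N26} R. Nakahama, \emph{Holographic operators for the tensor products of the spaces of holomorphic functions on Hermitian symmetric spaces of tube type}, arXiv:2603.21472.
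\bibitem{PZ} L. Peng and G. Zhang, \emph{Tensor products of holomorphic representations and bilinear differential operators}, J. Funct. Anal. \textbf{210} (2004), 171--192.
\bibitem{Ra} R.~A. Rankin, \emph{The construction of automorphic forms from the derivatives of a given form}, J. Indian Math. Soc. \textbf{20} (1956), 103--116.
\bibitem{U} H. Upmeier, \emph{Toeplitz operators on bounded symmetric domains}, Trans. Amer. Math. Soc. \textbf{280} (1983), 221--237.
\end{thebibliography}

\end{document}
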